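# Equivalence and singularity of the laws of rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two differential equations driven by fractional Brownian motion with Hurst index $H>1/4$ have equivalent laws. The vector fields are smooth, and those multiplying the noise span a space of constant dimension. For $H>1/2$ the invariants are those of diffusion theory: the diffusion matrix, and the drift modulo its range. For $H<1/2$ there is exactly one more, the Le Jan–Watanabe connection. A cubic variation recovers it from a single path.

## 1. Introduction

Inference for a diffusion observed on a bounded interval rests on a classical dichotomy. One path reveals the diffusion matrix, together with those components of the drift that the noise cannot imitate. By Girsanov's theorem it reveals nothing else with certainty. Models that agree in these two respects have equivalent laws, so there is a likelihood with which to compare them.

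For equations driven by rough paths, the statistical problem was posed by Papavasiliou and Ladroue [19], who estimate parameters by matching expected signatures. See [20] for an extension to path-dependent equations and [2] for a recent survey. Their method needs no likelihood, and it takes identifiability as a hypothesis. The likelihood theory for fractional Brownian motion, from the Girsanov theorems of [6, 18] to the asymptotic results of [4, 13, 16], varies the drift and keeps fixed the vector fields that multiply the noise. To our knowledge, the counterpart of the classical dichotomy has been missing.

There are two obstacles. Fractional Brownian motion is not invariant under adapted rotations, so the diffusion matrix need not be the only invariant. Also, if the vector fields are linearly dependent, the response does not determine the noise. The unobserved part has memory, and it must be integrated out.

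We prove the dichotomy for all $H>1/4$, the range in which the noise has a canonical rough path lift. No ellipticity is assumed, and the number of noises is arbitrary. For $H>1/2$ the answer is the Brownian one. For $H<1/2$ a path also reveals a connection, introduced by Le Jan and Watanabe [11] for stochastic flows and studied by Elworthy, Le Jan and Li [7]. In the Brownian case this connection is a feature of the flow and cannot be seen in the law of one trajectory.

The main work is to show that there is no further invariant. We discretize both equations by the modified Euler scheme of [10, 14], which is conditionally Gaussian in the sense of [12]. A finite-dimensional inequality bounds the relative entropy of the two schemes by a quantity in which the unobserved noise no longer has to be filtered. When the connections agree, the two covariance kernels differ only at second order, and the bound is uniform in the mesh. The condition needed for this is again $H>1/4$. It parallels the threshold found by Cheridito [3] and van Zanten [21] for sums of independent fractional Brownian motions.

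Section 2 collects the tools and states the theorem. Section 3 proves it. Section 4 draws consequences for parametric models, and Section 5 gives examples.

## 2. Setting

### 2.1. Tools from rough path and Gaussian analysis

Let $B$ be a two-sided $n$-dimensional fractional Brownian motion with $H\in(1/4,1)$, $H\ne1/2$. By scaling, we may work on $[0,1]$. We write $X_{s,t}=X_t-X_s$ and
$$\delta=1/N,\qquad t_k=k\delta,\qquad b_k=B_{t_k,t_{k+1}}.$$
The derivative along a vector field $V$ is $D_Vf$ or $Vf$. Repeated indices of noise components are summed. A random quantity is $O(x)$ if each of its $L^p$ norms is at most $C_px$, uniformly in $N$ and in the times involved.

For $H>1/2$, integrals are Young integrals. **In the rest of this subsection $H<1/2$.** We fix $\alpha$ with
$$\tfrac13\big(H+\tfrac12\big)<\alpha<\min\big(H,\tfrac13\big).\tag{2.1}$$
In particular $\alpha>1/4$.

*Rough paths.* The level-three lifts of the piecewise linear interpolations $B^\delta$ converge, in the $\alpha$-Hölder metric and in every $L^p$, to a geometric rough path $\mathbf B$ ([5], [9, Chapter 15]). We write $\mathbb B^\delta$ and $\mathbb B$ for the second levels. By self-similarity, $\mathbb B^\delta_{s,t}=O(|t-s|^{2H})$ for grid times $s,t$.

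The solution of $dy=U_i(y)\,d\mathbf X^i$ with $U_i\in C_b^\infty$ depends continuously on the geometric $\alpha$-Hölder rough path $\mathbf X$. For $f\in C_b^\infty$ it satisfies the Euler estimate
$$\Big|f(y_t)-f(y_s)-\sum_{1\le|w|\le3}U_wf(y_s)X^w_{s,t}\Big|\le C\|\mathbf X\|^4|t-s|^{4\alpha}.\tag{2.2}$$
Here $w$ ranges over words and $\|\mathbf X\|$ is the homogeneous Hölder norm. Adjoining a Lipschitz component to a rough path, or translating by one, is continuous. See [9, Chapters 9 and 10].

*The Cameron–Martin space.* The norm of this space $\mathcal H$ is given by
$$\|h\|_{\mathcal H}^2=c_1\iint\frac{\dot h_s\cdot\dot h_t}{|t-s|^{2H}}\,ds\,dt=c_2\iint\frac{|h_{s,t}|^2}{|t-s|^{2+2H}}\,ds\,dt .\tag{2.3}$$
The Wiener integral $I(h)$ has variance $\|h\|^2_{\mathcal H}$ and satisfies $\mathbb E[I(h)B_{s,t}]=h_{s,t}$.

*Gaussian polynomials.* We use three facts from Gaussian analysis (see [22]).

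- On a finite sum of Wiener chaoses, all $L^p$ norms with $p<\infty$ are equivalent.
- If elements of two Gaussian spaces have correlation at most $\varrho$, so do square-integrable functions of them (Gebelein's inequality).
- If $F$ lies in the chaoses of order at most $j$ and $G$ in the first chaos, then $FG=F\diamond G+\partial_GF$. Here $\diamond$ is the Wick product and $\partial_G$ is the derivative in the Cameron–Martin direction corresponding to $G$.

Since symmetrization decreases the norm of a tensor,
$$\Big\|\sum_kF_k\diamond G_k\Big\|_2^2\le(j+1)\sum_{k,l}\mathbb E[F_kF_l]\,\mathbb E[G_kG_l].\tag{2.4}$$

*Bisection.* Let a random variable $G_I$ be attached to each interval $I$ of the grid. Suppose that $G_I-G_{I'}-G_{I''}=O(\phi(|I|))$ whenever $I$ is cut into two nearly equal parts, where $\phi$ is a multiple of a power. Cut repeatedly until the pieces $J$ have length of order $\rho$. Then
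$$\sum_JG_J-G_I=O\Big(\sum_{\lambda}\frac{|I|}{\lambda}\,\phi(\lambda)\Big),\tag{2.5}$$
where $\lambda$ runs over the dyadic numbers in $[\rho,2|I|]$.

### 2.2. The problem

We observe one path of the solution in $\mathbb R^m$ of
$$dY_t=V_0(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad Y_0=y_0,\tag{2.6}$$
where $\sigma$ has columns $V_1,\dots,V_n$. Let $P$ be its law on $C([0,1],\mathbb R^m)$. Define
$$a=\sigma\sigma^{\mathsf T},\qquad E_y=\operatorname{range}a(y),\qquad \Gamma=\sum_{p,q=1}^n(D_{V_q}V_p)\otimes V_p\otimes V_q .$$
Tildes refer to a second equation with the same $H$ and $y_0$. Adding zero columns, we may suppose that it has the same $n$.

**Assumption 1.** All the vector fields are smooth. Each of $a$ and $\tilde a$ has constant rank. Almost surely, neither solution explodes on $[0,1]$.

Let $\mathcal S\subset\mathbb R^m$ be the open set on which at least one of the following conditions fails:

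1. $a=\tilde a$;
2. $V_0-\tilde V_0\in E$;
3. $\Gamma=\tilde\Gamma$ (required only when $H<1/2$).

**Theorem 2.1.** *Let $H\in(1/4,1)$, $H\neq1/2$, and let Assumption 1 hold.*

*(a) If $\mathcal S$ is empty, then $P$ and $\tilde P$ are equivalent.*

*(b) The restrictions of $P$ and $\tilde P$ to the set of paths that meet $\mathcal S$ are mutually singular.*

*In particular, the laws are equivalent for every starting point if and only if conditions 1–3 hold everywhere.*

For $H=1/2$ the classical theorem has the same statement as for $H>1/2$.

**Remark 2.2.** The matrix $a$ defines a metric on the bundle $E$. The Le Jan–Watanabe connection is $\nabla_vU=\sigma D_v(\sigma^+U)$, where $U$ is a section of $E$ and $+$ denotes the pseudo-inverse. We show in Section 3.3 that, given condition 1, condition 3 says that $\nabla_v=\tilde\nabla_v$ for all $v\in E$.

## 3. Method

We first prove part (b), by constructing statistics that converge to the invariants. Part (a) takes up Sections 3.3–3.6.

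### 3.1. Weighted sums

Estimates of the following type go back to [17] and, for controlled weights, to [15].

Let $H<1/2$. Let $F$ be a centred element of a finite sum of chaoses that depends only on the increments of $B$ on $[0,L]$. Let $F_k$ be the same functional of $\delta^{-H}B_{t_k,t_k+\delta\,\cdot}$. We say that $F$ has *rank two* if its first chaos component also vanishes.

**Lemma 3.1.** *Let $s<t$ be grid times, let $M=(t-s)/\delta$, and take sums over $s\le t_k<t$.*

*(a) $\sum F_k=O(M^{1/2})$. If $F$ has rank two, then $\sum B_{s,t_k}F_k=O(|t-s|^HM^{1/2})$.*

*(b) Let $f$ and the coefficients of (2.6) be in $C_b^\infty$. Then $\sum f(Y_{t_k})F_k=O(\delta^{\alpha-1})$. If $F$ has rank two, the sum is $O(\delta^{-1/2})$.*

*Proof.* For (a), rescale so that $\delta=1$ and $s=0$. Let $u$ be a step function on $[k,k+L]$, and write $B(u)=\int u\cdot dB$. Apply (2.3) with $\dot h=\chi1_{[k,k+L]}$. This gives
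$$\Big|\int u\cdot\chi\,dt\Big|=\big|\mathbb E[B(u)I(h)]\big|\le C\|\chi\|_\infty\|B(u)\|_2 .$$
For separated supports,
$$\mathbb E[B(u)B(v)]=H(2H-1)\iint u_s\cdot v_t\,|t-s|^{2H-2}\,ds\,dt .$$
We use the first bound twice in the second formula. The Gaussian spaces of the windows $[k,k+L]$ and $[l,l+L]$ therefore have correlation at most $C(1+|k-l|)^{2H-2}$, which is summable in $l$. By Gebelein's inequality, any centred functionals of the windows with bounded $L^2$ norms have covariances of this order. This proves the first claim.

For the second, write $B_{0,k}F_k=F_k\diamond B_{0,k}+\partial_{B_{0,k}}F_k$. By (2.4), the Wick products sum to $O(M^{H+1/2})$. The projection of $B_{0,k}$ on the $k$th window has bounded norm, by the summability just proved. So $\partial_{B_{0,k}}F_k$ is a functional of that window with bounded norm. It is centred because $F$ has rank two, and these terms therefore sum to $O(M^{1/2})$.

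For (b), apply (2.5) with $\rho=\delta$ to $G_{[s,t)}=f(Y_s)\sum F_k$. We may take $\phi(\lambda)=\lambda^\alpha(\lambda/\delta)^{1/2}$, which gives $O(\delta^{\alpha-1})$. In the case of rank two use
$$G_{[s,t)}=f(Y_s)\sum F_k+V_if(Y_s)\sum B^i_{s,t_k}F_k .$$
By (a) and (2.2), we may now take $\phi(\lambda)=\lambda^{2\alpha}(\lambda/\delta)^{1/2}$. Since $2\alpha>1/2$, the result is $O(\delta^{-1/2})$. ∎

### 3.2. Recovering the invariants

We begin with the statistic for $\Gamma$. For an integer $\ell\ge2$, let
$$I_3=[0,1],\qquad I_2=\ell^2+[0,1],\qquad I_1=\ell^2+\ell+[0,1],\qquad L=\ell^2+\ell+1 .$$
Let $\varrho_{ij}$ be the covariance of the increments of one component of $B$ over $I_i$ and $I_j$. Let $x_i$ be $\delta^{-H}$ times the increment of $Y$ over $t_k+\delta I_i$. With $a=a(Y_{t_k})$, define a tensor $W_k$ by
$$W_k^{i_1i_2i_3}=x_1^{i_1}x_2^{i_2}x_3^{i_3}-\varrho_{23}\,a^{i_2i_3}x_1^{i_1}-\varrho_{13}\,a^{i_1i_3}x_2^{i_2}-\varrho_{12}\,a^{i_1i_2}x_3^{i_3}.$$

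**Proposition 3.2.** *Let $H<1/2$ and let the coefficients be in $C_b^\infty$. There is a linear map $\mathcal T$ on tensors, depending only on $H$ and $\ell$, such that*
$$\delta^{1-H}\sum_{t_{k+L}\le t}W_k=\int_0^t\mathcal T\Gamma(Y_s)\,ds+O(\delta^{1/2-H}).\tag{3.1}$$
*For large $\ell$, the map $\mathcal T$ is injective on tensors that are skew in their first two indices.*

*Proof.* Let $\beta$ be the rescaled noise started at $t_k$, and let $\beta_i$ be its increment over $I_i$. With coefficients evaluated at $Y_{t_k}$, the Euler estimate gives
$$x_i=\sigma\beta_i+\delta^HD_{V_q}V_p\int_{I_i}\beta^q\,d\beta^p+O(\delta^{3\alpha-H}).$$
Substitute this in $W_k$. The term of order zero is the Wick product of $\sigma\beta_1,\sigma\beta_2,\sigma\beta_3$. It has rank two, so by Lemma 3.1(b) it contributes $O(\delta^{1/2-H})$ to (3.1). The remainder contributes $O(\delta^{3\alpha-2H})$, which is smaller by (2.1).

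The coefficient of $\delta^H$ is a sum of three terms, the first of which is
$$(D_{V_q}V_p)^{i_1}\Big(\int_{I_1}\beta^q\,d\beta^p\Big)\,\big[(\sigma\beta_2)^{i_2}\diamond(\sigma\beta_3)^{i_3}\big].$$
By Lemma 3.1(b), replacing the Gaussian polynomials by their means changes (3.1) by $O(\delta^\alpha)$. Replacing the resulting Riemann sum by an integral costs the same, and $\alpha>1/2-H$.

To compute the means, put $h_i(t)=\mathbb E[\beta^1_t\beta_i^1]$ and $c_{ijk}=\int_{I_i}h_k\,dh_j$. Wick's formula, applied to piecewise linear approximations, gives (3.1) with
$$(\mathcal T\Gamma)^{i_1i_2i_3}=\sum_{\pi\in S_3}c_{\pi(1)\pi(2)\pi(3)}\,\Gamma^{i_{\pi(1)}i_{\pi(2)}i_{\pi(3)}}.$$

If $\Delta$ is skew in its first two indices, then
$$(\mathcal T\Delta)^{i_1i_2i_3}=d_{123}\Delta^{i_1i_2i_3}+d_{231}\Delta^{i_2i_3i_1}+d_{312}\Delta^{i_3i_1i_2},$$
where $d_{ijk}=c_{ijk}-c_{jik}$. With $\varphi(x)=H\operatorname{sgn}(x)|x|^{2H-1}$,
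$$d_{ijk}=\int_{I_i}\!\int_{I_j}\!\int_{I_k}\varphi'(t-s)\,[\varphi(t-u)-\varphi(s-u)]\,du\,ds\,dt .$$
As $\ell\to\infty$,
$$\frac{(d_{123},d_{231},d_{312})}{\varphi(\ell)\,\varphi'(\ell^2)}\longrightarrow(2H-1,\,-1,\,-1).$$
Let $\tau$ be the cyclic shift of indices. Since $\tau^3=1$, the operator $(2H-1)-\tau-\tau^2$ has its eigenvalues in $\{2H-3,\,2H\}$. It is therefore invertible, and injectivity follows for large $\ell$. ∎

**Proof of Theorem 2.1(b).** Let $\mu=P\wedge\tilde P$. If a sequence of functionals of the path converges in probability under both laws, its two limits agree $\mu$-almost everywhere. We show in this way that $\mu$-almost no path meets $\mathcal S$. Each convergence below is local, so in proving it we may cut off the coefficients outside a large ball.

*Condition 1.* For a smooth map $f$, the increment of $f(Y)$ over a step is $Df\,\sigma b_k$ plus a term of smaller order than $\delta^H$. Also $\delta^{1-2H}\sum_{t_k<t}b_k^{\otimes2}\to tI$ in $L^2$. Approximating the continuous weights by step functions, we obtain
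$$\delta^{1-2H}\sum_{t_k<t}\big(f(Y_{t_{k+1}})-f(Y_{t_k})\big)^{\otimes2}\longrightarrow\int_0^t(Df\,a\,Df^{\mathsf T})(Y_s)\,ds$$
in $P$-probability. Taking $f$ to be the identity shows that $a(Y)\equiv\tilde a(Y)$, $\mu$-almost everywhere. We also obtain the following fact, and its analogue for $\tilde P$:
$$P\text{-almost surely,}\quad f(Y)\equiv0\ \Longrightarrow\ V_if(Y)\equiv0\quad(1\le i\le n).\tag{3.2}$$

*Condition 2.* Let $\omega(y)$ be the orthogonal projection onto $E_y^\perp$. It is smooth because the rank is constant. We claim that under either law the line integral of $\omega$ along the piecewise linear interpolation of $Y$ converges in probability to $\int_0^t\omega(Y)\,dY$.

For $H>1/2$ this is Young's theorem. For $H<1/2$, expand both integrals over one step by (2.2). Their difference is a sum of terms
$$\delta^{2H}f_2(Y_{t_k})F_k^{(2)}+\delta^{3H}f_3(Y_{t_k})F_k^{(3)}+O(\delta^{4\alpha}).$$
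Here $F^{(2)}$ is a Lévy area, which has rank two, and $F^{(3)}$ is odd in the noise, hence centred. By Lemma 3.1(b), the total difference is $O(\delta^{2H-1/2}+\delta^{3H+\alpha-1}+\delta^{4\alpha-1})$. This proves the claim.

Under $P$ the limit is $\int_0^t\omega V_0\,ds$, since $\omega\sigma=0$. Under $\tilde P$ it is $\int_0^t\omega\tilde V_0\,ds+\int_0^t\omega\tilde\sigma\,dB$. On the event $a(Y)\equiv\tilde a(Y)$, the function $\omega\tilde\sigma$ vanishes along the path. By (3.2), so do its first and second derivatives along $\tilde V_1,\dots,\tilde V_n$. The Riemann sums defining the last integral then vanish. Hence $\omega(V_0-\tilde V_0)(Y)\equiv0$, $\mu$-almost everywhere.

*Condition 3.* Let $H<1/2$. The statistics (3.1) formed with $a$ and with $\tilde a$ coincide $\mu$-almost everywhere. So $\mathcal T(\Gamma-\tilde\Gamma)(Y)\equiv0$. Now
$$\Gamma^{ijk}+\Gamma^{jik}=\sum_l a^{kl}\partial_la^{ij},$$
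and likewise for $\tilde\Gamma$. By (3.2) applied to $a-\tilde a$, the tensor $\Gamma-\tilde\Gamma$ is skew in its first two indices along the path. Proposition 3.2 shows that it vanishes there. ∎

### 3.3. Frames and adapted changes of the noise

From now on $\mathcal S$ is empty. Let $r$ be the rank of $a$. Every vector bundle over $\mathbb R^m$ is trivial, so there is a smooth $m\times r$ matrix $e(y)$ with $ee^{\mathsf T}=a$. Put $\Pi=e^{\mathsf T}a^+\sigma$ and $\tilde\Pi=e^{\mathsf T}a^+\tilde\sigma$. Then
$$\sigma=e\Pi,\qquad\tilde\sigma=e\tilde\Pi,\qquad\Pi\Pi^{\mathsf T}=\tilde\Pi\tilde\Pi^{\mathsf T}=I_r.\tag{3.3}$$

We have $\Gamma^{ijk}=\sum_l[(\partial_l\sigma)\sigma^{\mathsf T}]^{ij}a^{lk}$ and $(D_v\sigma)\sigma^{\mathsf T}=(D_ve)e^{\mathsf T}+e(D_v\Pi)\Pi^{\mathsf T}e^{\mathsf T}$. Condition 3 is therefore equivalent to
$$(D_v\Pi)\Pi^{\mathsf T}=(D_v\tilde\Pi)\tilde\Pi^{\mathsf T}\quad\text{for all }v\in\operatorname{range}e(y).\tag{3.4}$$
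In the frame $e$, the connection form of $\nabla$ is $-(D_v\Pi)\Pi^{\mathsf T}$. This justifies Remark 2.2.

The kernels of $\Pi$ and $\tilde\Pi$ are trivial bundles too, so both matrices can be completed smoothly to orthogonal matrices. Thus $\tilde\sigma=\sigma R$ for a smooth orthogonal matrix $R(y)$. By condition 2, $\tilde V_0=V_0+\sigma u$ for a smooth $u$.

We now localize. Multiply $e,V_0,\tilde V_0$ by a function $\chi\in C_c^\infty$ equal to one on a large ball. Compose $\Pi,\tilde\Pi,R,u$ with a $C_b^\infty$ map that is the identity near the support of $\chi$. This preserves (3.3), (3.4) and the relations $\tilde\sigma=\sigma R$ and $\tilde V_0=V_0+\sigma u$. It does not change the laws on paths that stay in the ball. Since there is no explosion, it suffices to prove equivalence when **all these functions are in $C_b^\infty$**.

**Lemma 3.3.** *The law of the equation with coefficients $(V_0+\sigma u,\sigma R)$ is absolutely continuous with respect to that with coefficients $(V_0,\sigma)$, provided that $H>1/2$ or $R=I$.*

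*Proof.* Put $\nu=H-1/2$. Let $\mathcal I^\nu$ be the Riemann–Liouville operator based at $-1$, and let $W$ be a Brownian motion started at time $-1$. By the Mandelbrot–Van Ness representation, the increments of $B$ on $[0,1]$ are those of $B^\circ=c_H\mathcal I^\nu W$ plus those of an independent smooth path. A smooth path on $[0,1]$ extends to a Cameron–Martin path of $B^\circ$. So the increments of $B$ and $B^\circ$ have equivalent laws on $[0,1]$, and we may drive both equations by $B^\circ$.

Let $\tilde Y$ be the solution with the modified coefficients. For $t\ge0$ put $R_t=R(\tilde Y_t)$ and $u_t=u(\tilde Y_t)$. For $t<0$ put $R_t=R_0$ and $u_t=0$. Then $\tilde Y$ solves (2.6) driven by
$$X_t=\int_{-1}^tR_s\,dB^\circ_s+\int_{-1}^tu_s\,ds .$$
We claim that $X=c_H\mathcal I^\nu W'$, where
$$dW'=R\,dW+\xi\,dt,\qquad c_H\xi_t=(\mathcal I^{-\nu}u)_t+\frac{\nu}{\Gamma(1-\nu)}\int_{-1}^t\frac{R_t-R_s}{(t-s)^{1+\nu}}\,dB_s^\circ .$$
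In this display $\Gamma$ is Euler's function.

If $H<1/2$ and $R=I$, the last integral is absent. The claim is then immediate, and $\xi$ is bounded.

Let $H>1/2$. The paths $R$ and $B^\circ$ are Hölder of every order $H'<H$. By Young's estimate, the range $t-s\in[\rho,2\rho]$ contributes at most $K\rho^{2H'-H-1/2}$ to the integral, with $K$ finite almost surely. For $H'$ near $H$ this is summable over dyadic $\rho$. The function $u$ is Hölder of order greater than $\nu$ apart from a jump at zero, and $\nu<1/2$. So $\mathcal I^{-\nu}u\in L^2$, and $\xi\in L^2$ almost surely.

For smooth $W$, the claim is Marchaud's formula for the fractional derivative of the product $R\dot B^\circ$. The general case follows by mollifying $W$ with $R$ held fixed. Indeed, $\int R\,dW$ is a Young integral, and it agrees with the Itô integral.

By Lévy's theorem, $\int R\,dW$ is a Brownian motion. Since $\xi$ is adapted and almost surely in $L^2$, the law of $W'$ is absolutely continuous with respect to Wiener measure [12, Theorem 7.4]. Hence the law of $X$ is absolutely continuous with respect to that of $B^\circ$.

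The solution is the same measurable function of the driver in both cases, namely the limit in probability of its Wong–Zakai approximations. For $H<1/2$ this uses continuity of translation. The lemma follows. ∎

By symmetry, this proves Theorem 2.1(a) for $H>1/2$. For $H<1/2$ it allows us to assume that $\tilde V_0=V_0$, which we do from now on.

### 3.4. An entropy inequality

Let $b=(b_0,\dots,b_{N-1})$ be a centred Gaussian vector with invertible covariance $\mathsf C$. Let $\Pi_k$ and $\tilde\Pi_k$ be measurable functions of $z_{<k}=(z_0,\dots,z_{k-1})$, whose values are $r\times n$ matrices with orthonormal rows. Let $p$ and $\tilde p$ be the laws of the sequences defined recursively by $z_k=\Pi_kb_k$ and by $z_k=\tilde\Pi_kb_k$.

In this subsection $\Pi$ and $\tilde\Pi$ denote the block diagonal matrices with these blocks. Put
$$A=\Pi\mathsf C\Pi^{\mathsf T},\qquad \tilde A=\tilde\Pi\mathsf C\tilde\Pi^{\mathsf T}.$$
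All four matrices are functions of $z$. We write $\operatorname{Ent}$ for relative entropy.

**Lemma 3.4.** *Let $\zeta$ be square integrable with $\mathbb E[\zeta\mid b]=\mathsf C^{-1}b$. Evaluate all matrices at the sequence $z_k=\Pi_kb_k$. Then*
$$\operatorname{Ent}(p\,|\,\tilde p)\le\tfrac12\,\mathbb E\big[\Theta^{\mathsf T}\mathsf C^{-1}\Theta\big],\qquad\Theta=\tilde\Pi^{\mathsf T}(\tilde A-A)\,\Pi\,\zeta .$$

*Proof.* Complete $\Pi_k$ measurably to an orthogonal matrix $R_k(z_{<k})$. The map $b\mapsto(R_kb_k)_k=(z,z')$ is a triangular bijection that preserves Lebesgue measure. For fixed $z$, the density of $(z,z')$ is thus given by the same formula as if the $R_k$ were constant. Integrating in $z'$, we find
$$p(z)=\det(2\pi A)^{-1/2}e^{-z^{\mathsf T}A^{-1}z/2},\qquad\mathbb E[b\mid z]=\mathsf C\Pi^{\mathsf T}A^{-1}z.\tag{3.5}$$
The same density formula holds for $\tilde p$ with $\tilde A$.

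Put $\Delta=\tilde A-A$ and $\xi=A^{-1}z$. We use $\log\det(A^{-1}\tilde A)\le\operatorname{tr}(A^{-1}\Delta)$ and
$$\tilde A^{-1}=A^{-1}-A^{-1}\Delta A^{-1}+A^{-1}\Delta\tilde A^{-1}\Delta A^{-1}.$$
They give
$$2\log(p/\tilde p)\le\big[\operatorname{tr}(A^{-1}\Delta)-\xi^{\mathsf T}\Delta\xi\big]+(\Delta\xi)^{\mathsf T}\tilde A^{-1}\Delta\xi .\tag{3.6}$$

The bracket has mean zero under $p$. To see this, let $A=\Lambda\Lambda^{\mathsf T}$ be the Cholesky factorization. The $k$th block rows of $\Lambda$ and $\Lambda^{-1}$ depend only on $z_{<k}$. By (3.5), the $k$th block $w_k$ of $w=\Lambda^{-1}z$ is standard normal and independent of $z_{<k}$. The $(k,l)$ block of $S=\Lambda^{-1}\Delta\Lambda^{-\mathsf T}$ depends only on $z_{<\max(k,l)}$. The bracket equals $\operatorname{tr}S-w^{\mathsf T}Sw$, so its mean vanishes. Integrability is clear, since the spectra of $A$ and $\tilde A$ lie between the extreme eigenvalues of $\mathsf C$.

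For any vector $x$,
$$x^{\mathsf T}\tilde A^{-1}x=\min\{v^{\mathsf T}\mathsf C^{-1}v:\tilde\Pi v=x\},$$
and $v=\tilde\Pi^{\mathsf T}x$ is admissible. By (3.5), $\xi=\mathbb E[\Pi\zeta\mid z]$, so $\tilde\Pi^{\mathsf T}\Delta\xi=\mathbb E[\Theta\mid z]$. Jensen's inequality now bounds the mean of the last term in (3.6) as required. ∎

### 3.5. The discrete scheme

Let $H<1/2$ and put $c=\sum_iD_{V_i}V_i$. The modified Euler scheme is
$$y_{k+1}=y_k+\delta V_0(y_k)+e(y_k)z_k+\tfrac12\delta^{2H}c(y_k),\qquad z_k=\Pi(y_k)b_k .\tag{3.7}$$
Let $e_j$ be the columns of $e$, and let $\epsilon_j$ be the standard basis of $\mathbb R^r$. Then
$$c=\sum_j\big(D_{e_j}e+e\,(D_{e_j}\Pi)\Pi^{\mathsf T}\big)\epsilon_j .$$
By (3.4), $c=\tilde c$. **The two schemes are therefore the same function of $z$**, and their sequences $z$ have the form treated in Lemma 3.4.

Convergence of the scheme is proved in [10] for $H>1/2$ and in [14] for $H>1/3$. We need it for $H>1/4$, together with a local expansion.

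Let $q_k=b_k\otimes b_k-\delta^{2H}I$, and let $Q$ be the piecewise linear path with increments $q_k$. Put $\mathbb X=(\mathbb B^\delta,Q)$. We abbreviate $B_{t_j,t_k}$ to $B_{j,k}$, and similarly for $\mathbb X$. By Lemma 3.1(a), $\mathbb X_{j,k}=O(|t_k-t_j|^{2H})$.

**Lemma 3.5.** *We have $\max_k|y_k-Y_{t_k}|\to0$ in probability. For each $f\in C_b^\infty$ there is $f^{(2)}\in C_b^\infty$, whose coefficient of $\mathbb B^{\delta,ii'}$ is $V_iV_{i'}f$, such that for $j\le k$,*
$$f(y_k)=f(y_j)+V_if(y_j)B^i_{j,k}+f^{(2)}(y_j)\,\mathbb X_{j,k}+O(|t_k-t_j|^{3\alpha}).\tag{3.8}$$

*Proof.* We write the scheme as an ordinary differential equation with a larger driver. Give $b_k$, $\delta^{2H}$ and $\delta$ the weights $1$, $2$ and $3$. Set $U_{ij}=-\frac12D_{V_i}V_j$ and
$$\mathcal V_k=\delta V_0+b_k^iV_i+q_k^{ij}U_{ij}+b_k^ib_k^jb_k^lU_{ijl}+\delta^{2H}b_k^iU_i .$$
The Taylor expansion of the time-one flow $\exp(\mathcal V_k)$ agrees with the step (3.7) in weights one and two. Apart from $\delta V_0$, its terms of weight three are linear in $b_k^{\otimes3}$ and $\delta^{2H}b_k$. We choose the fixed fields $U_{ijl},U_i\in C_b^\infty$ so as to cancel them. Since $\max_k|b_k|=O(\delta^\alpha)$, the errors $\varepsilon_k=y_{k+1}-\exp(\mathcal V_k)y_k$ satisfy $\max_k|\varepsilon_k|=O(\delta^{4\alpha})$.

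The path $\bar y_{t_k+s\delta}=\exp(s\mathcal V_k)y_k+s\varepsilon_k$, $0\le s\le1$, interpolates the scheme. It solves an equation with fixed $C_b^\infty$ vector fields, driven by
$$X=(B^\delta,\,Q,\,Q',\,Q'',\,t).$$
Here $Q'$ is piecewise linear with increments $(b_k^{\otimes3},\delta^{2H}b_k)$. The path $Q''$ enters additively and has Lipschitz constant $O(\delta^{4\alpha-1})$.

Give these five groups of letters the weights $1,2,3,3,3$. We claim that for all words $w$ of length at most three,
$$|X^w_{s,t}|\le K_w|t-s|^{\alpha\operatorname{wt}(w)},\qquad K_w=O(1),\tag{3.9}$$
and that $K_w\to0$ in every $L^p$ if $w$ contains a letter of $Q$, $Q'$ or $Q''$.

Consider first words of weight at most three. The claim is known for words in $B^\delta$ alone, and it is clear for $Q''$ and $t$. For grid times with $M=(t-s)/\delta$, Lemma 3.1(a) gives
$$Q_{s,t}=O(\delta^{2H}M^{1/2}),\qquad Q'_{s,t}=O(\delta^{3H}M^{1/2}),\qquad\int_s^tB^\delta_{s,u}\,dQ_u=O(\delta^{3H}M^{H+1/2}).$$
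Take $\alpha'>\alpha$ satisfying (2.1). Each of these bounds is at most $\delta^{H-\alpha'}|t-s|^{\alpha'\operatorname{wt}(w)}$. This estimate extends to all times, by linearity within a step and Chen's identity. Kolmogorov's criterion for rough paths (the proof of [8, Theorem 3.1]) yields (3.9). The word with $Q$ before $B^\delta$ follows by integration by parts.

If $\operatorname{wt}(w)\ge4$, then $\alpha\operatorname{wt}(w)>1$. Chen's identity expresses the failure of additivity of $X^w$ through shorter words. The sewing lemma and induction on the length prove the claim.

It follows that the lift of $X$ converges in the $\alpha$-Hölder metric to the lift of $(B,0,0,0,t)$. Continuity of the solution map gives the convergence of the scheme. Finally, (2.2) and (3.9) give (3.8). ∎

### 3.6. The entropy bound

**Theorem 3.6.** *Let $1/4<H<1/2$. Let $V_0=\tilde V_0$, $e$, $\Pi$ and $\tilde\Pi$ be in $C_b^\infty$ and satisfy (3.3) and (3.4). Then $\operatorname{Ent}(P\,|\,\tilde P)<\infty$.*

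*Proof.* By Lemma 3.5, the interpolated schemes converge in law to $P$ and $\tilde P$. Relative entropy is jointly lower semicontinuous and does not increase under measurable maps. So it suffices to bound the right-hand side of Lemma 3.4 uniformly in $N$.

*Step 1: the dual noise.* Let $\hat b_l\in\mathbb R^n$ have components $I(h)$, where $\dot h$ is $1_{[t_l,t_{l+1}]}$ times a coordinate vector. Then $\mathbb E[\hat b_l\otimes b_k]=\delta1_{k=l}I$. Thus $\zeta=\hat b/\delta$ is admissible in Lemma 3.4.

The covariance of $b$ has blocks $\delta^{2H}\gamma(|k-l|)I$, where $\gamma$ is the autocovariance of unit fractional Gaussian noise. Hence
$$\Theta_k=\delta^{2H-1}\sum_l\gamma(|k-l|)\,\Psi(y_k,y_l)\,\hat b_l,$$
where
$$\Psi(y,y')=\tilde\Pi(y)^{\mathsf T}\big[\tilde\Pi(y)\tilde\Pi(y')^{\mathsf T}-\Pi(y)\Pi(y')^{\mathsf T}\big]\Pi(y').$$
By (3.3), $\Psi$ vanishes on the diagonal. By (3.4), so does its derivative along $V_i$, $i\geq1$, in either variable. The entries of $\Psi$ are finite sums of products $f(y)g(y')$ with $f,g\in C_b^\infty$.

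Let $\bar\Theta$ be the piecewise linear path with increments $\Theta_k$, constant outside $[0,1]$. For a deterministic path $\bar v$ of this kind, $v^{\mathsf T}\mathsf C^{-1}b=\mathbb E[I(\bar v)\mid b]$. Therefore $\Theta^{\mathsf T}\mathsf C^{-1}\Theta\le\|\bar\Theta\|_{\mathcal H}^2$. We shall prove that, for grid times,
$$\sum_{s\le t_k<t}\Theta_k=O(|t-s|^{3\alpha}).\tag{3.10}$$
The same bound then holds for all increments of $\bar\Theta$. Since $3\alpha>H+1/2$, the second formula in (2.3) gives $\mathbb E\|\bar\Theta\|^2_{\mathcal H}\le C$, as required.

We shall use one consequence of (2.4). By (2.3), the $\hat b_l$ are positively correlated, and their sum over an interval of length $\lambda$ is $O(\lambda^{1-H})$. So, if the $F_l$ are polynomials of degree at most two in $b$, and $t_l$ ranges over such an interval, then
$$\sum_lF_l\hat b_l=\delta\sum_l\partial_{b_l}F_l+O\big(\lambda^{1-H}\max_l\|F_l\|_2\big).\tag{3.11}$$

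*Step 2: summation by parts.* Define
$$S_{k,d}=\sum_{|l-k|\le d}\Psi(y_k,y_l)\,\hat b_l,\qquad 0\le l<N .$$
The term $l=k$ is zero, so
$$\Theta_k=\delta^{2H-1}\sum_{d\ge1}\big(\gamma(d)-\gamma(d+1)\big)S_{k,d}.$$
Moreover $|\gamma(d)-\gamma(d+1)|\le Cd^{2H-3}$. Put $\rho=\min(d\delta,1)$ and $\lambda=t-s$. We shall show that
$$\delta\sum_{s\le t_k<t}S_{k,d}=O\big(\lambda^{3\alpha}\rho^{2-2H+\eta}\big),\qquad\eta=\min(3H-3\alpha,\ 3\alpha+H-1)>0.\tag{3.12}$$
This implies (3.10), because
$$\sum_{d\ge1}\delta\,(d\delta)^{2H-3}\min(d\delta,1)^{2-2H+\eta}\le C .$$

*Step 3: expansion in one window.* For $g\in C_b^\infty$ and a grid interval $I$ starting at $t_j$, put
$$G_I=\sum_{t_l\in I}\big[g(y_j)+V_ig(y_j)B^i_{j,l}+g^{(2)}(y_j)\mathbb X_{j,l}\big]\hat b_l .$$
Neither $B_{j,l}$ nor $\mathbb X_{j,l}$ depends on the variable $b_l$. By (3.11),
$$\sum\hat b_l=O(|I|^{1-H}),\qquad\sum B_{j,l}\hat b_l=O(|I|),\qquad\sum\mathbb X_{j,l}\hat b_l=O(|I|^{1+H}).$$
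Cut $I$ in two. By Chen's identity and (3.8), the difference $G_I-G_{I'}-G_{I''}$ is a combination of these three sums over $I''$, with coefficients $O(|I|^{3\alpha})$, $O(|I|^{2\alpha})$ and $O(|I|^\alpha)$ respectively. Since $3\alpha+1-H>1$, (2.5) gives
$$\sum_{t_l\in I}g(y_l)\hat b_l=G_I+O(|I|^{3\alpha+1-H}).$$

Apply this to each product $f(y_k)g(y_l)$ in $S_{k,d}$, with $j=j(k)=\max(k-d,0)$. Expand $f(y_k)$ about $y_j$ by (3.8). The terms of orders zero and one cancel, because of the vanishing properties of $\Psi$. What remains is
$$S_{k,d}=\Phi(y_{j(k)})\,\mathcal P_k+O(\rho^{3\alpha+1-H}),\tag{3.13}$$
where $\Phi\in C_b^\infty$ and
$$\mathcal P_k=\sum_{|l-k|\le d}p_{k,l}\otimes\hat b_l,\qquad p_{k,l}=\big(\mathbb X_{j,k},\ B_{j,k}\otimes B_{j,l},\ \mathbb X_{j,l}\big).$$
The remainder in (3.13) contributes $O(\lambda\rho^{2-2H}\rho^{3\alpha+H-1})$ to (3.12), which is within the bound.

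*Step 4: cancellation between windows.* We have $p_{k,l}=O(\rho^{2H})$. The derivative $\partial_{b_l}p_{k,l}$ vanishes for $l\ge k$. For $l<k$ it is a fixed linear combination of $B_{j,l}$, $b_l$ and $B_{l+1,k}$. Hence (3.11) gives $\mathcal P_k=O(\rho^{1+H})$. For a grid interval $I$ of length $\lambda'\ge\rho$, we claim the better average bound
$$\delta\sum_{t_k\in I}\mathcal P_k=O\big(\rho^{1+2H}\lambda'^{\,1-H}\big).\tag{3.14}$$

The left side is $\sum_lF_l\otimes\hat b_l$ with $F_l=\delta\sum_kp_{k,l}=O(\rho^{1+2H})$, and $t_l$ ranges over an interval of length at most $3\lambda'$. So the last term in (3.11) has the required size. It remains to bound $\delta^2\sum_{k,l}\partial_{b_l}p_{k,l}$.

The indices $k<d$ contribute $O(\rho^{2+H})$. For $k\ge d$, fix the lag $k-l\in\{1,\dots,d\}$. We must then sum over $k$ increments $B_{k+i,k+i'}$ with fixed offsets satisfying $|i-i'|\le d$. Such a sum is a sum of at most $d$ increments of $B$, each over a length at most $\lambda'$. It is therefore $O(d\lambda'^H)$. Adding over the lags and multiplying by $\delta^2$, we get $O(\rho^2\lambda'^H)$. Since $\rho\le\lambda'$ and $H<1/2$, both contributions satisfy (3.14).

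*Step 5: the weights.* Put $\Sigma=\delta\sum_{s\le t_k<t}\Phi(y_{j(k)})\mathcal P_k$. If $\lambda\le\rho$, then $\Sigma=O(\lambda\rho^{1+H})$.

If $\lambda>\rho$, apply (2.5) to the sums in which $\Phi$ is frozen at the first index of the interval, and stop at length $\rho$. By (3.8) and (3.14), we may take $\phi(\lambda')=\lambda'^{\,\alpha}\rho^{1+2H}\lambda'^{\,1-H}$. Unfreezing $\Phi$ inside the final pieces costs $O(\lambda\rho^{1+H+\alpha})$. As $\alpha<H$, the sum in (2.5) is of the same order. Thus
$$\Sigma=O\big(\lambda\rho^{1+H}(\rho/\lambda)^H+\lambda\rho^{1+H+\alpha}\big).$$

The last term is no larger than the contribution of the remainder in Step 3. Since $0<1-3\alpha<H$, the other bounds are, in both cases, at most
$$\lambda\rho^{1+H}(\rho/\lambda)^{1-3\alpha}=\lambda^{3\alpha}\rho^{2-2H}\rho^{3H-3\alpha}.$$
This proves (3.12), and the theorem. ∎

**Proof of Theorem 2.1(a).** The case $H>1/2$ was settled in Section 3.3. For $H<1/2$, that section reduced the problem to the setting of Theorem 3.6. Finite relative entropy gives $P\ll\tilde P$. The hypotheses are symmetric in the two equations, so also $\tilde P\ll P$. ∎

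## 4. Extensions

### 4.1. Parametric models

Papavasiliou and Ladroue work with polynomial vector fields. For these, Theorem 2.1 gives a strict alternative.

**Corollary 4.1.** *In addition to Assumption 1, suppose that all coefficients are real analytic and that $Y_t$ has a Lebesgue density for some $t\le1$. Then $P$ and $\tilde P$ are equivalent if conditions 1–3 hold everywhere, and mutually singular otherwise.*

*Proof.* If $\mathcal S$ is not empty, its complement lies in the zero set of a nonzero analytic function and is Lebesgue null. So $P$-almost every path meets $\mathcal S$, and Theorem 2.1(b) applies. ∎

A parametric family of this kind therefore splits into classes, indexed by $a$, by $V_0$ modulo $E$ and, when $H<1/2$, by $\Gamma$. One path distinguishes any two classes with certainty. Within a class there is a likelihood, and no refinement of the sampling mesh yields a consistent test between two of its members.

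### 4.2. Linearly independent vector fields

**Corollary 4.2.** *Let $H<1/2$ and let Assumption 1 hold. Suppose that $V_1,\dots,V_n$ are everywhere linearly independent and that, with their iterated brackets, they span $\mathbb R^m$ at every point. Then $P$ and $\tilde P$ are equivalent for every starting point if and only if $\tilde V_0-V_0\in E$ and $\tilde\sigma=\sigma R$ for a constant orthogonal matrix $R$.*

*Proof.* Given condition 1, the matrices $\Pi$ and $\tilde\Pi$ are square, and $R=\Pi^{\mathsf T}\tilde\Pi$. We have
$$D_vR=\Pi^{\mathsf T}\big[(D_v\tilde\Pi)\tilde\Pi^{\mathsf T}-(D_v\Pi)\Pi^{\mathsf T}\big]\tilde\Pi .$$
So (3.4) says that every $V_i$ annihilates $R$. Then so do all their brackets, and $R$ is constant. The converse is clear. ∎

### 4.3. Observing iterated integrals

Observing finitely many levels of the signature, as in [19], does not change part (a) of the theorem. Adjoin these iterated integrals to $Y$. The enlarged equations have coefficients $\mathcal LV_0,\ \mathcal Le\,\Pi$ and $\mathcal L\tilde V_0,\ \mathcal Le\,\tilde\Pi$. Here $\mathcal L$ is a common injective matrix, depending smoothly on the enlarged state, whose first block is the identity. Constant rank, conditions 1 and 2, and (3.4) are all inherited. The joint laws are therefore equivalent.

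Three questions remain. We do not treat vector fields whose rank varies. For $H<1/2$ we prove that the likelihood ratio exists, but give no formula for it. We also do not claim that the rate in Proposition 3.2 is optimal.

## 5. Examples

### 5.1. A rotating frame

Let $m=n=2$, let $J$ be rotation by a right angle, and consider
$$dY_t=\exp(\theta Y_t^1J)\,dB_t .$$
Here $a=I$ and $\Gamma^{ijk}=\theta J^{ij}1_{k=1}$.

For $H>1/2$, all these laws are equivalent to that of $y_0+B$. The parameter $\theta$ cannot be estimated consistently from one path on $[0,1]$.

For $1/4<H<1/2$, the laws are mutually singular. The right-hand side of (3.1) at $t=1$ is $\theta$ times a known nonzero tensor, plus the error term. Projecting on that tensor gives an explicit estimator from $N$ observations, with
$$\hat\theta_N-\theta=O(N^{H-1/2}).$$

### 5.2. Scalar equations

If $r=1$, the matrix $(D_v\Pi)\Pi^{\mathsf T}$ is skew and of size one, so it vanishes. Condition 3 then follows from condition 1. For a scalar equation with $a>0$, the class of the law depends only on $\sum_iV_i^2$, for every $H>1/4$.

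For instance, the solution of
$$dY_t=\cos Y_t\,dB^1_t+\sin Y_t\,dB_t^2,\qquad Y_0=0,$$
has a law equivalent to that of a fractional Brownian motion. Likewise, the solution of $dY=dB^1+Y\,dB^2$ with $Y_0=0$ has a law equivalent to that of $\sinh B^1$. For $H=1/2$ the last two laws are equal, which is Bougerol's identity for processes [1].
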